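\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem*{ai}{Acknowledgements and AI Declaration}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\miss}{miss}

\title{The Partial List Colouring Conjecture Fails\\ by an Unbounded Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For infinitely many $k$, we construct a connected graph with $n$ vertices and list chromatic number $k$, together with lists of size $k-1$, such that every proper partial colouring from the lists leaves $\Omega((\log k)^{1/4}n/k)$ vertices uncoloured. The Partial List Colouring Conjecture of Albertson, Grossman and Haas, recently disproved by Noel, predicted at most $n/k$. Thus, no constant factor repairs this prediction. By a theorem of Chappell, the exponent $1/4$ cannot be replaced by any number larger than $1$.
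\end{abstract}

\section{Introduction}

Take a proper $k$-colouring of a graph with $n$ vertices and discard its smallest colour class. What remains is a colouring of all but at most $n/k$ vertices with $k-1$ colours. How much does the loss of one colour cost in list colouring? The \emph{Partial List Colouring Conjecture} of Albertson, Grossman and Haas~\cite{AGH} asserted that, if $G$ has $n$ vertices and list chromatic number $k$, then $n(\ell/k)$ of its vertices can be properly coloured from any lists of size $\ell<k$. For $\ell=k-1$, it says that the cost is again at most $n/k$.

The conjecture is true when $\ell\mid k$~\cite{HHM}, for at least half of the values of $\ell$ for each graph~\cite{Iradmusa}, and for several classes of graphs~\cite{Janssen,JMR}. Chappell~\cite{Chappell} proved that the predicted number of \emph{coloured} vertices is always attained up to a factor of $6/7$. For the number of \emph{uncoloured} vertices, his result is further from the prediction. When $\ell=k-1$, it bounds this number by $yn$, where $y\in(0,1)$ satisfies $y=(1-y)^{k-1}$; that is, by $(1+o(1))n\log k/k$. Recently, Noel~\cite{Noel} disproved the conjecture for $k=3$ and $\ell=2$ with a graph in which $5$ of the $14$ vertices must be left uncoloured. This exceeds the prediction by a factor of $15/14$, and he suggested looking for connected counterexamples with a large gap. It remained possible that the cost of losing a colour is always $O(n/k)$. We show that it is not, and that a power of the logarithm in Chappell's bound is necessary.

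\begin{thm}
\label{th:main}
There is a constant $c>0$ such that the following holds for infinitely many $k$. There exist a connected graph $G$ with $n$ vertices and list chromatic number $k$, and a $(k-1)$-list assignment $L$ of $G$, such that every proper partial $L$-colouring of $G$ leaves at least $c(\log k)^{1/4}\,n/k$ vertices uncoloured.
\end{thm}

Theorem~\ref{th:main} follows from the next statement by taking $k$ as small as possible for each $q$.

\begin{thm}
\label{th:q}
Let $q$ be a sufficiently large even integer and let $k\geq 2^{6q^4}$ satisfy $k\equiv1\pmod q$. Then there exist a connected $k$-choosable graph $G$ with $n$ vertices and a $(k-1)$-list assignment $L$ of $G$ such that every proper partial $L$-colouring of $G$ leaves at least $10^{-13}q\,n/k$ vertices uncoloured.
\end{thm}

Such a graph is not $(k-1)$-choosable, so its list chromatic number is exactly $k$. As in~\cite{Noel}, our graph has independent \emph{terminals} which compete with cliques for colours. We also use the standard extremal lists for complete multipartite graphs with parts of size three; see Kierstead~\cite{Kierstead}. The role of divisibility was suggested by Stahl's work on multiple colourings of Kneser graphs~\cite{Stahl}. The only outside results that the proof needs are Hall's theorem, the minimax theorem and the Tutte--Berge formula. The next section gives the construction, proves its two properties and ends with some open problems.

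\section{The Counterexample}

Nearly all vertices of $G$ lie in large cliques, which need nearly all of their colours. So each clique imposes a budget on the colours used by its neighbours. Small gadgets, called triples and links, merge these budgets into one. In the bad assignment, the colours are grouped into blocks of size $m=(k-1)/q$, and the terminals need a set of colours which exceeds the budget. A final gadget, made of selectors, ensures that a $k$-list assignment either provides enough savings to pay for the terminals or has approximately the same block structure. In the latter case, every terminal has a colour to spare, since $k>qm$.

\subsection{The construction}

Fix $q$ and $k=qm+1$ as in Theorem~\ref{th:q}. All implicit constants are absolute. Let
\[
\gamma=10^{-4},\quad \lambda=\gamma^2q,\quad D=\lceil e^\lambda\rceil,\quad t=2^{q^3},\quad J=3t/2,\quad N=qJ,\quad Q=\lceil\gamma\lambda J\rceil.
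\]
Note that $Q\geq J$. The elements of $[N]$ are called \emph{sites}, and a \emph{$q$-set} is a set of $q$ sites. Fix a set $W$ of $3Q$ sites.

\begin{lem}
\label{lem:hit}
There are $JD$ $q$-sets, not necessarily distinct and all disjoint from $W$, such that no set of at most $(1-\gamma/4)\lambda J$ sites meets all of them.
\end{lem}

\begin{proof}
Choose them independently and uniformly from the $q$-subsets of $[N]\setminus W$. Let $Z$ be a set of at most $(1-\gamma/4)\lambda J=(1-\gamma/4)\gamma^2N$ sites. Since $3Q+q\leq\gamma^2N$, each chosen set misses $Z$ with probability at least
\[
\left(1-\frac{|Z|}{N-3Q-q}\right)^q\geq\exp\left(-\frac{q|Z|}{(1-2\gamma^2)N}\right)\geq e^{-(1-\gamma/8)\lambda}.
\]
So they all meet $Z$ with probability at most $\exp(-Je^{\gamma\lambda/8})<2^{-N}$. A union bound over $Z$ completes the proof.
\end{proof}

The graph $G$ consists of the following parts.
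\begin{itemize}
\item A set $A$ of \emph{selectors}, with $2Q$ selectors labelled by each $q$-set. Two selectors are adjacent if and only if their labels intersect.
\item An independent set $I$ of $JD$ \emph{terminals}, labelled by the $q$-sets from Lemma~\ref{lem:hit}. A terminal is adjacent to a selector if and only if their labels intersect. Selectors and terminals are called \emph{inner} vertices, and we let $g=|A|+|I|$.
\item A clique $X$ of \emph{links}. For all $1\leq s<s'\leq t$ and $i,i'\in[3]$, it contains $a=10tg$ links of \emph{kind} $(s,i;s',i')$.
\item For each $s\in[t]$, a \emph{system} $s$. It has three \emph{large cliques} $K_{s,1},K_{s,2},K_{s,3}$ of order $k-\beta$, with no edges between them, and $R=t(|X|+g)$ \emph{triples}, which are ordered independent sets of size three. Each triple is completely joined to the rest of its system. Here,
\[
\beta=\left\lceil\frac{2tR+|X|+|A|}{J}+(1-\gamma/2)\lambda\right\rceil.
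\]
\end{itemize}
A link of kind $(s,i;s',i')$ is adjacent to all vertices of systems $s$ and $s'$, except for the $i$th vertex of each triple in $s$ and the $i'$th vertex of each triple in $s'$. Every inner vertex is adjacent to every vertex that is not inner. There are no other edges. Clearly, $G$ is connected.

Let $f=3tR+|X|+g$ be the number of vertices outside of the large cliques. Since $\binom Nq\leq(eJ)^q$, we have $t^3\leq f\leq t^{2q}$, and so $k\geq f^3$. Also, $\beta\leq f\leq3t\beta$. Hence $G$ has $n\leq3tk=2Jk$ vertices.

\subsection{The bad list assignment}

Take $J(k-1)=Nm$ colours. Partition them into $3t$ sets $\Lambda_{s,i}$ of size $(k-1)/2$, where $s\in[t]$ and $i\in[3]$. Also partition them, arbitrarily, into blocks $B_p$ of size $m$, one for each site $p$. Define a $(k-1)$-list assignment in which
\begin{itemize}
\item the vertices of $K_{s,i}$, and the $i$th vertex of each triple in system $s$, have list $\bigcup_{j\neq i}\Lambda_{s,j}$,
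\item a link of kind $(s,i;s',i')$ has list $\Lambda_{s,i}\cup\Lambda_{s',i'}$, and
\item an inner vertex with label $e$ has list $\bigcup_{p\in e}B_p$.
\end{itemize}

Consider a proper partial colouring from these lists. Let $U$ be the set of colours that it uses outside of the large cliques, and let $z$ and $z'$ be the numbers of uncoloured vertices outside and inside of the large cliques, respectively. Outside of the large cliques, two non-adjacent vertices have disjoint lists unless they are in the same triple or are both terminals. So the triples, the links, the selectors and the set $I$ use pairwise disjoint sets of colours.

No colour is available to all three vertices of a triple. Hence, for each triple, the number of colours used plus the number of uncoloured vertices is at least $2$. For a link or a selector, this sum is $1$. For $I$, it is at least $(1-\gamma/4)\lambda J$ by Lemma~\ref{lem:hit}, because the sites of the colours used, together with one site from each uncoloured terminal, meet the labels of all terminals. Therefore,
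\[
|U|+z\geq2tR+|X|+|A|+(1-\gamma/4)\lambda J.
\]
Each colour of $U$ lies in the lists of two large cliques and is used on a vertex which is completely joined to both. Thus, $z'\geq3t(k-\beta)-3t(k-1)+2|U|\geq2|U|-2J\beta$. It follows that
\[
z+z'\geq z+z'/2\geq z+|U|-J\beta\geq(\gamma\lambda/4-1)J\geq\frac{\gamma^3qJ}{5}\geq10^{-13}q\,\frac nk.
\]

\subsection{Cliques and triples}

It remains to prove that $G$ is $k$-choosable. From now on, $L$ is an arbitrary assignment of lists of size exactly $k$. A colour is \emph{fresh} if we have not yet used it. We begin by replacing each large clique with a single budget.

\begin{lem}
\label{lem:clique}
For each large clique $K_{s,j}$, there is a set $P_{s,j}$ of $k$ colours with the following property. If $|U|\leq f$ and $|U\cap P_{s,j}|\leq\beta$, then $K_{s,j}$ has a proper $L$-colouring using no colour of $U$.
\end{lem}

\begin{proof}
Let $P^*$ be the set of colours appearing in at least $f$ lists of the clique. Choose $P_{s,j}\subseteq P^*$ if $|P^*|\geq k$, and choose it arbitrarily otherwise. If the colouring does not exist, then Hall's theorem gives $Y\subseteq K_{s,j}$ with $|L(Y)\setminus U|<|Y|$, where $L(Y)$ is the union of the lists on $Y$. Then $|Y|>k-f$, and so $P^*\subseteq L(Y)$. If $|P^*|\geq k$, this gives $|L(Y)\setminus U|\geq k-\beta\geq|Y|$. If $|P^*|=k-r$ with $r\geq1$, then every list has at least $r$ colours outside of $P^*$, and so $|L(Y)|\geq k-r+r(k-f)/f\geq k+f$. Both are contradictions.
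\end{proof}

Thus, it suffices to colour the $f$ vertices outside of the large cliques so that, for every $s$,
\begin{equation}
\label{eq:goal}
\text{at most $\beta$ colours of $P_{s,j}$ appear on neighbours of $K_{s,j}$, for each $j\in[3]$.}
\end{equation}

Fix a triple $(x_1,x_2,x_3)$ in system $s$, and consider the colours in the six sets $L(x_i)$ and $P_{s,j}$. The \emph{type} of a colour $d$ records which of these sets contain it. Let $u(d)$ be the number of sets $L(x_i)$, and $v(d)$ the number of sets $P_{s,j}$, containing $d$. We say that $d$ is \emph{regular} if $u(d)=v(d)=2$. A type, and each colour of that type, is \emph{common} if more than $f$ colours have the type. All but $64f$ of the colours are common. A \emph{cover} is a set of at most three common colours which meets every $L(x_i)$. Its \emph{cost} is the vector of the sizes of its intersections with $P_{s,1},P_{s,2},P_{s,3}$. Any cover can be replaced by one of the same cost which consists of fresh colours.

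\begin{lem}
\label{lem:triple}
There is an absolute constant $\delta>0$ such that every triple satisfies one of the following.
\begin{enumerate}[(a)]
\item Some probability distribution on covers has expected cost at most $4/3-\delta$ in every coordinate.
\item All but $O(f)$ of the colours in the six sets are regular.
\end{enumerate}
\end{lem}

\begin{proof}
The possible costs depend only on the set of common types, for which there are boundedly many choices. So, by the minimax theorem, there is an absolute $\delta>0$ with the following property. If (a) fails, then there are $w_1,w_2,w_3\geq0$ with sum $1$, taken from a fixed finite set, such that every cover has total weight at least $4/3$ under
\[
\omega(d)=\sum_{j:\,d\in P_{s,j}}w_j.
\]
We have $0\leq\omega(d)\leq1$ and $\sum_d\omega(d)=k$. As $\omega$ takes values in a fixed finite set, every strict inequality between weights below holds with an absolute gap, which dominates errors of order $f/k$.

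No common colour has $u(d)=3$, as it would be a cover of weight at most $1$. Let $\alpha_i$ be the least weight of a common colour in $L(x_i)$. Note that $\alpha_1+\alpha_2+\alpha_3\geq4/3$.

First, every $\alpha_i\geq1/3$. By symmetry, take $i=1$. If some common colour lies in both $L(x_2)$ and $L(x_3)$, then $\alpha_1+1\geq4/3$. Otherwise, $(\alpha_2+\alpha_3)(k-64f)\leq k$, so $\alpha_2+\alpha_3\leq1$ and again $\alpha_1\geq1/3$.

Second, every $\alpha_i\leq2/3$. Suppose that $\alpha_1>2/3$. Then each common colour $d\notin L(x_1)$ has weight at least $u(d)(4/3-\alpha_1)/2$, and the sum of $u(d)$ over these colours is at least $k-O(f)$. So the total weight is at least $(2/3+\alpha_1/2)k-O(f)>k$, a contradiction.

These two bounds give $\omega(d)\geq u(d)/3$ for every common colour. Summed over the common colours, both sides equal $k\pm O(f)$. So all but $O(f)$ colours are common and satisfy $\omega(d)=u(d)/3$. Call these colours \emph{exact}.

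Third, every $\alpha_i>1/3$. Suppose that $\alpha_1=1/3$. Then no exact colour lies in both $L(x_2)$ and $L(x_3)$. Since $\alpha_2+\alpha_3\geq1$, we may assume that $\alpha_2>1/3$. Every exact colour in $L(x_2)$ then has $u(d)=2$ and so lies in $L(x_1)$. Hence $L(x_1)$ and $L(x_2)$ differ in $O(f)$ colours, and $L(x_3)$ has an exact colour with $u(d)=1$. Together with an exact colour in $L(x_2)$, it forms a cover of weight $1$, a contradiction.

So no exact colour has $u(d)=1$, and there are $3k/2-O(f)$ exact colours of weight $2/3$. Each $P_{s,j}$ misses one of them, and so $w_j\leq1/3$. Therefore, $w_1=w_2=w_3=1/3$ and $\omega(d)=v(d)/3$. Thus, every exact colour is regular.
\end{proof}

Call a triple \emph{loose} if it satisfies (a) and \emph{tight} otherwise. Call a system \emph{loose} if at least half of its triples are loose and \emph{tight} otherwise.

Any $R'$ loose triples of a system can be coloured at a total cost of at most $(4/3-\delta)R'+O(1)$ in each coordinate. Indeed, group them by their sets of common types and, within each group, use covers in the proportions given by (a), up to rounding.

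For a tight triple, each of the six sets misses $k/2\pm O(f)$ regular colours. It follows that $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$ are all costs of covers. For the first vector, we need a common regular colour missing $P_{s,2}$ and one missing $P_{s,3}$ which miss different lists. If there were no such pair, then $k-O(f)$ regular colours would miss the same list, which is impossible. The other vectors are symmetric.

Let $\rho_s(d)=\frac12|\{j:d\in P_{s,j}\}|$. Given a partial colouring in which each triple is either fully coloured or uncoloured, define the \emph{load} of system $s$ to be the sum of $\rho_s(d)$ over the distinct colours $d$ used on neighbours of its large cliques, minus $2$ for each of its coloured triples. For a sufficiently large absolute constant $C$, let
\[
\kappa=\frac{|X|+|A|}{t}+\frac32(1-\gamma/2)\lambda-C.
\]

\begin{lem}
\label{lem:system}
Suppose that the inner vertices, the links and possibly some triples have been properly coloured. The remaining triples of system $s$ can be coloured so that \eqref{eq:goal} holds for $s$ if either
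\begin{enumerate}[(a)]
\item $s$ is loose and none of its triples is coloured, or
\item $s$ is tight, its load is at most $\kappa$, and at most $|X|+g$ of its triples are coloured, all of which are tight.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), use the three cost vectors as evenly as possible on the tight triples. The total in each coordinate is at most $|X|+g+4R/3-\delta R/2+O(1)\leq4R/3\leq\beta$.

In case (b), suppose that $r$ triples are coloured and $R'$ are loose. So far, $O(R/t)$ colours of each $P_{s,j}$ appear on neighbours of $K_{s,j}$. The loose triples add at most $4R'/3+O(1)$ to each of these three numbers. At least $R/2-r$ tight triples remain, and we choose their cost vectors so that the three resulting upper bounds differ by $O(1)$. The sum of these bounds is at most $2(\kappa+2r)+4(R-r)+O(1)\leq3\beta-2C+O(1)$. So each is at most $\beta$.
\end{proof}

\subsection{Links}

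For a tight system $s$, let $\Omega_s=\{d:\rho_s(d)=1\}$. By Lemma~\ref{lem:triple}, $|\Omega_s|=3k/2\pm O(f)$, and only $O(f)$ other colours have $\rho_s(d)>0$. Call a colour \emph{ordinary} if $\rho_s(d)\in\{0,1\}$ for every tight system $s$. All but $O(tf)$ colours are ordinary.

Let $M_{s,i}$ be the set of colours in $\Omega_s$ which are missing from the list of the $i$th vertex in more than two thirds of the tight triples of $s$. Each such list misses $k/2+O(f)$ colours of $\Omega_s$, and so $|M_{s,i}|\leq3k/4+O(f)$. A colour in two of the sets $M_{s,1},M_{s,2},M_{s,3}$ fails to be regular for at least a third of the tight triples. So there are only $O(f)$ such colours.

Suppose that a link of kind $(s,i;s',i')$ receives a fresh ordinary colour $d$, where $s$ is tight. This adds at most $1$ to the load of $s$. If $d\notin M_{s,i}$, then we can arrange that it adds nothing. This is clear if $d\notin\Omega_s$. Otherwise, $d$ is available to the $i$th vertex of at least $R/6$ tight triples of $s$. In an uncoloured one, give $d$ to that vertex, which is not adjacent to the link, and give a single fresh regular colour to the other two vertices. The load changes by $1+1-2=0$. The same applies to $s'$.

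Each list has at least $k/5$ ordinary colours outside of any given $M_{s,i}$. So we may \emph{charge} each link to either one of its two systems: it adds at most $1$ to the load of that system and nothing to the load of the other. (We ignore the loads of loose systems.) If the $9a$ links between each pair of systems are charged evenly, then each system is charged $|X|/t\leq\kappa$ links. Any colouring of the inner vertices adds at most $3g/2$ to each load. This already settles two cases.

Suppose first that some system is loose. Colour the inner vertices with distinct colours. Charge each link between a tight system and a loose system to the loose one, and charge the rest evenly. Each tight system has load at most $|X|/t-9a/2+3g/2\leq\kappa$, and Lemma~\ref{lem:system} completes the colouring. So we may assume that all systems are tight.

Suppose next that $|\Omega_s\cap\Omega_{s'}|\geq k/t^2$ for some $s<s'$. With $O(f)$ exceptions, a colour lies in at most three of the nine sets $M_{s,i}\cup M_{s',i'}$ if it belongs to only one of $\Omega_s$ and $\Omega_{s'}$, and in at most five if it belongs to both. Hence
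\[
\sum_{i,i'}|M_{s,i}\cup M_{s',i'}|\leq3|\Omega_s|+3|\Omega_{s'}|-|\Omega_s\cap\Omega_{s'}|+O(f)\leq9k-k/t^2+O(f).
\]
So one of the nine sets has size at most $k-k/(10t^2)$. The $a$ links of the corresponding kind can be given fresh ordinary colours outside of this set, and then they add to neither load. Colour the inner vertices with distinct colours and charge all other links evenly; this saves $a/2$ for each of $s$ and $s'$. Now move the charge for $2g$ links from each system other than $s$ and $s'$ to $s$. Since $a/2\geq2gt+3g/2$, every load is at most $|X|/t$, and we are done again.

So we may assume that $|\Omega_s\cap\Omega_{s'}|<k/t^2$ for all $s<s'$. Define the \emph{price} of a colour by $\rho(d)=\sum_s\rho_s(d)$. It is a multiple of $1/2$, and
\[
0\leq\rho(d)\leq J,\qquad\sum_d\rho(d)=Jk.
\]
At most $k/2+O(tf)$ colours have price greater than $1$. So every list always contains a fresh colour of price at most $1$. The \emph{price} of a colouring of some inner vertices is the sum of the prices of the distinct colours that it uses. This is precisely its contribution to the sum of all loads.

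We claim that it now suffices to colour the inner vertices, and at most $2Q$ tight triples, so that
\begin{equation}
\label{eq:budget}
\text{the sum of all loads is at most }|A|+(1-3\gamma/4)\lambda J.
\end{equation}
Indeed, each load then has absolute value at most $2g$, and $0\leq\kappa-|X|/t\leq g$. Start from the even charging of links. For each $s\geq2$, move the charge for at most $3g+1$ links between systems $1$ and $s$, so that the current load of $s$ plus its number of charged links lies in $(\kappa-1,\kappa]$. By \eqref{eq:budget}, the sum of this quantity over all systems is at most $t\kappa-t$. So it is at most $\kappa$ for system $1$ as well, and Lemma~\ref{lem:system} applies.

\subsection{Selectors and terminals}

We first observe that any saving of $Q$ is enough to pay for the terminals.

\begin{lem}
\label{lem:generic}
Given any set of at most $f$ forbidden colours, the terminals can be coloured without using these colours at a price of at most $(\lambda+4)J$.
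\end{lem}

\begin{proof}
Choose each allowed colour independently with probability $\lambda/k$. The chosen colours have expected total price at most $\lambda J$. The expected number of terminals whose lists contain no chosen colour is at most $JDe^{-\lambda(k-f)/k}\leq4J$. Each of these can be given an allowed colour of price at most $1$.
\end{proof}

Let $T_s=|P_{s,1}\cap P_{s,2}\cap P_{s,3}|$, and suppose that $\sum_sT_s\geq8Q$. Call a colour \emph{useful} for a tight triple of system $s$ if $u(d)=3$ or $u(d)>v(d)$. We have $\sum_d(u(d)-v(d))=0$. In this sum, a useful colour contributes at most $3$, any other colour contributes at most $0$, and a colour with $v(d)=3$ which is not useful contributes at most $-1$. So there are at least $T_s/4$ useful colours. A useful colour and at most one regular colour suffice to colour the triple while lowering the load by at least $1/2$. Do this for $2Q$ triples in total, using distinct colours within each system. Then colour the terminals by Lemma~\ref{lem:generic}, and give each selector a fresh colour of price at most $1$. The sum of the loads is at most $|A|+(\lambda+4)J-Q$, and so \eqref{eq:budget} holds. Thus, we may assume that
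\begin{equation}
\label{eq:T}
\sum_sT_s<8Q.
\end{equation}

Next, we look for savings among the selectors. Suppose that some fresh colour $d$ is available to an independent set of more than $\rho(d)$ uncoloured selectors. Give $d$ to a largest such set $Y$, and record a saving of $|Y|-\rho(d)\geq1/2$. Repeat this for as long as possible. If the total saving ever reaches $Q$, then we stop and obtain \eqref{eq:budget} from Lemma~\ref{lem:generic} as before.

So we may assume that the process ends with a total saving of less than $Q$, after fewer than $2Q$ steps. Each step colours at most one selector with any given label. Hence each $q$-set is the label of an uncoloured selector; fix one as its \emph{representative}. Let $\mu(d)$ be the number of selectors given colour $d$ if it was used, and let $\mu(d)=\rho(d)$ otherwise. Then
\[
\rho(d)\leq\mu(d)\leq J,\qquad\sum_d\mu(d)<Jk+Q.
\]
Now erase this colouring. We will find a colouring of the inner vertices of price at most $|A|+317Q\leq|A|+\lambda J/2$, which gives \eqref{eq:budget}.

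Let $\F_d$ be the family of $q$-sets whose representatives have $d$ in their lists. A \emph{matching} is a family of pairwise disjoint $q$-sets, and it is \emph{perfect} if it has $J$ members. By construction, every matching in $\F_d$ has size at most $\mu(d)$. For a perfect matching $\pi$, let $\slack_\pi(d)=\mu(d)-|\pi\cap\F_d|\geq0$. Since every list has size $k$,
\begin{equation}
\label{eq:slack}
\sum_d\slack_\pi(d)<Q\qquad\text{for every perfect matching }\pi.
\end{equation}
Call a colour \emph{heavy} if $\mu(d)\geq J/(32q^2)$ and \emph{light} otherwise.

\begin{lem}
\label{lem:heavy}
The sum of $\mu(d)$ over all heavy colours is at most $101Q$.
\end{lem}

\begin{proof}
Consider first the colours with $\mu(d)>0.9J$. Those with $\rho(d)\leq0.8J$ satisfy $\mu(d)\leq10(\mu(d)-\rho(d))$, and so they contribute at most $10Q$. Those with $\rho(d)>0.8J=1.2t$ have $\rho_s(d)=3/2$ for more than $0.4t$ systems $s$. By \eqref{eq:T}, there are at most $20Q/t$ of them, and they contribute at most $30Q$.

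Suppose that the other heavy colours contribute more than $61Q$. Choose $h$ of them whose contribution is more than $61Q$ and at most $62Q$. Then $h\leq32q^2\lambda\leq q^3/2$, and so $h2^h\leq J\leq Q$. Partition the sites into $2J$ sets of size $q/2$, called \emph{halves}. Any pairing of the halves gives a perfect matching. For each chosen colour $d$, let $\Gamma_d$ be the graph on the halves in which two are adjacent if their union is in $\F_d$.

The Tutte--Berge formula~\cite{Berge} states that there is a set $Z_d$ of vertices such that the matching number of $\Gamma_d$ equals $|Z_d|+y_d$, where $y_d$ is the sum of $\lfloor|H|/2\rfloor$ over the components $H$ of $\Gamma_d-Z_d$. Thus, $|Z_d|+y_d\leq\mu(d)\leq0.9J$, and $\Gamma_d-Z_d$ has at most $y_d(2y_d+1)$ edges. If $\pi$ comes from a uniformly random pairing, then
\[
\mathbb{E}\,|\pi\cap\F_d|\leq|Z_d|+\frac{y_d(2y_d+1)}{2J-1}\leq|Z_d|+0.95y_d.
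\]
On the other hand, the $h$ sets $Z_d$ divide the halves into at most $2^h$ classes according to membership. Let $\pi'$ come from a pairing in which all but at most $2^h$ halves are paired within their own class. Then $|\pi'\cap\F_d|\leq|Z_d|/2+2^h+y_d$. Therefore,
\[
\mathbb{E}\slack_\pi(d)+\slack_{\pi'}(d)\geq0.05\mu(d)-2^h.
\]
Summing over the chosen colours and applying \eqref{eq:slack} twice gives $2Q>3.05Q-Q$, a contradiction.
\end{proof}

Each site lies in $\Delta=\binom{N-1}{q-1}\geq J^{q-1}$ of the $q$-sets. For a light colour $d$, let $S_d$ be the set of sites which lie in at least $\Delta/(2q)$ members of $\F_d$.

\begin{lem}
\label{lem:light}
The following hold for every light colour $d$.
\begin{enumerate}[(a)]
\item We have $|S_d|\leq\mu(d)$. Given a set $Z$ of at most $J/(16q)$ sites and a family $\mathcal B$ of at most $\Delta/(4q)$ $q$-sets, $\F_d\setminus\mathcal B$ contains a matching of size $|S_d\setminus Z|$ whose members avoid $Z$.
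\item Every matching in $\F_d$ whose members avoid $S_d$ has size at most $\mu(d)-|S_d|$.
\end{enumerate}
Moreover, the sum of $\mu(d)-|S_d|$ over all light colours is at most $2Q$.
\end{lem}

\begin{proof}
Let $S\subseteq S_d\setminus Z$ with $|S|\leq\mu(d)+1$. For each $p\in S$ in turn, we choose a member of $\F_d\setminus\mathcal B$ containing $p$ and avoiding $Z$, the rest of $S$, and the earlier choices. There are at most $|Z|+q|S|\leq J/(8q)$ sites to avoid, and each lies in at most $\Delta/J$ of the $q$-sets containing $p$. Since $\Delta/(8q)+\Delta/(4q)<\Delta/(2q)$, a choice is always available. Taking $Z$ and $\mathcal B$ to be empty shows that $|S_d|\leq\mu(d)$, and then taking $S=S_d\setminus Z$ proves (a). For (b), apply (a) with $Z$ equal to the union of the given matching, which has at most $q\mu(d)\leq J/(32q)$ sites.

By (b), the members of $\F_d$ which avoid $S_d$ all meet some set of at most $q(\mu(d)-|S_d|)$ sites outside of $S_d$. Hence $|\F_d|/\Delta\leq|S_d|+(\mu(d)-|S_d|)/2$. For a uniformly random perfect matching $\pi$, this gives
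\[
\mathbb{E}\slack_\pi(d)=\mu(d)-|\F_d|/\Delta\geq(\mu(d)-|S_d|)/2.
\]
The final assertion now follows from \eqref{eq:slack}.
\end{proof}

For a site $p$, let $m_p$ be the number of light colours $d$ with $p\in S_d$. These colours play the role of the block $B_p$. The next lemma says that the blocks are not much too large.

\begin{lem}
\label{lem:excess}
We have $E:=\sum_p\max\{m_p-m,0\}\leq210Q$.
\end{lem}

\begin{proof}
Let $Z$ be a set of sites whose size is divisible by $q$, and partition it into $q$-sets. The representative of such a $q$-set $e$ has more than $qm$ colours, of which at most $\sum_{p\in e}m_p$ are light with $S_d\cap e\neq\emptyset$. By Lemmas~\ref{lem:heavy} and~\ref{lem:light}, all other colours occur at most $101Q+2Q$ times in total on these representatives. Hence $\sum_{p\in Z}(m-m_p)\leq103Q$.

Let $E^-=\sum_p\max\{m-m_p,0\}$, and suppose that $r$ sites have $m_p<m$. If $r\geq q$, take $Z$ to be the $q\lfloor r/q\rfloor$ sites with the smallest values of $m_p$, which gives $E^-/2\leq103Q$. If $r<q$, take the $q$ sites with the smallest values. Each of these has $m_p-m\leq E/(N-q)$, and so $E^-\leq103Q+E/(J-1)$. Finally,
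\[
E-E^-=\sum_pm_p-Nm\leq\sum_d\mu(d)-J(k-1)<J+Q\leq2Q.
\]
In both cases, $E\leq208Q+E/(J-1)$, and the lemma follows.
\end{proof}

For each site $p$ with $m_p>m$, declare $m_p-m$ of the pairs $(d,p)$ with $p\in S_d$ to be \emph{surplus}. Consider a terminal with label $e$. At most $qm=k-1$ light colours $d$ have a site $p\in S_d\cap e$ for which $(d,p)$ is not surplus. So the list of the terminal contains a colour which is not of this form, and we give it such a colour. This is the step at which $k>qm$ is crucial.

For each colour $d$ used on the terminals, let $V_d$ be the union of the labels of the terminals coloured $d$. If $d$ is light and $p\in S_d\cap V_d$, then $(d,p)$ is surplus. Hence
\begin{equation}
\label{eq:surplus}
\sum_{d\text{ light}}|S_d\cap V_d|\leq210Q.
\end{equation}
We will choose a matching $Y_d\subseteq\F_d$ whose members avoid $V_d$, with no $q$-set chosen for two colours, and give colour $d$ to the representatives of $Y_d$. Every other selector then receives a fresh colour of price at most $1$. The result is a proper colouring of the inner vertices of price at most
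\begin{equation}
\label{eq:price}
|A|+\sum_d(\mu(d)-|Y_d|),
\end{equation}
where the sum is over the colours used on the terminals. For heavy colours, let $Y_d=\emptyset$.

Call a light colour \emph{popular} if it is used on more than $J/(16q^2)$ terminals. The number $h$ of popular colours is at most $16q^2D$. For these colours, $V_d$ may be too large for Lemma~\ref{lem:light}, and so we use the sites in $W$, which lie in no $V_d$. For a perfect matching $\pi$ and a light colour $d$, let
\[
\miss_\pi(d)=|S_d|-|\{e\in\pi\cap\F_d:e\cap S_d\neq\emptyset\}|.
\]
Each $e\in\pi$ contributes at least $\max\{|e\cap S_d|-1,0\}$ to this quantity, and it contributes $|e\cap S_d|$ if $e\notin\F_d$. By Lemma~\ref{lem:light}(b), $\miss_\pi(d)\leq\slack_\pi(d)$. So, by \eqref{eq:slack},
\begin{equation}
\label{eq:miss}
\sum_{d\text{ light}}\miss_\pi(d)<Q\qquad\text{for every perfect matching }\pi.
\end{equation}

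Call a site $p$ \emph{crowded} if $p\in S_d$ for more than $q$ popular colours $d$. Let $\mathcal D_p$ consist of $q$ of these colours if $p$ is crowded, and of all of them otherwise. There are at most $(h+1)^q\leq J/q^2$ possibilities for $\mathcal D_p$. So there is a perfect matching $\pi$ in which all but at most $J/q$ sites lie in members on which $\mathcal D_p$ is constant. Such a member contributes at least $q-1$ to $\miss_\pi(d)$ for each $d\in\mathcal D_p$. By \eqref{eq:miss}, $(1-1/q)(\sum_p|\mathcal D_p|-J)<Q$, and so $\sum_p|\mathcal D_p|\leq3Q$. In particular, there are at most $w=\lfloor3Q/q\rfloor$ crowded sites, say $p_1,p_2,\dots$, and there are at most $3Q$ pairs $(d,p)$ such that $d$ is popular, $p\in S_d$ and $p$ is not crowded.

Since $|W|=3Q$, we can choose disjoint sets $W_i\subseteq W$ for $i\in\mathbb Z_w$, each consisting of $q-1$ sites that are not crowded. Let $\pi_i$ be a perfect matching which contains $\{p_j\}\cup W_{i+j}$ for every $j$. Assign distinct indices $i(d)\in\mathbb Z_w$ to the $h\leq w$ popular colours uniformly at random. By \eqref{eq:miss}, some assignment satisfies $\sum_{d\text{ popular}}\miss_{\pi_{i(d)}}(d)\leq Q$. For each popular $d$, let $Y_d$ consist of those sets $\{p_j\}\cup W_{i(d)+j}$ which lie in $\F_d$ and have $p_j\in S_d\setminus V_d$. These sets avoid $V_d$, no set is chosen twice, and
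\[
\sum_{d\text{ popular}}\bigl(|S_d\setminus V_d|-|Y_d|\bigr)\leq3Q+Q.
\]

Every remaining colour $d$ used on the terminals is light and has $|V_d|\leq J/(16q)$. We treat these colours one at a time. At any point, at most $J|I|\leq\Delta/(4q)$ $q$-sets have been chosen. So Lemma~\ref{lem:light}(a) provides a suitable $Y_d$ of size $|S_d\setminus V_d|$.

Altogether, Lemmas~\ref{lem:heavy} and~\ref{lem:light} and inequality \eqref{eq:surplus} show that the price in \eqref{eq:price} is at most
\[
|A|+101Q+2Q+210Q+4Q=|A|+317Q.
\]
Hence \eqref{eq:budget} holds and $G$ is $k$-choosable. This proves Theorem~\ref{th:q}, and with it Theorem~\ref{th:main}.

\subsection{Concluding remarks}

Let $F(k)$ be the supremum, over all $n$-vertex graphs with list chromatic number $k$ and all $(k-1)$-list assignments, of the least possible number of uncoloured vertices divided by $n/k$. The conjecture of~\cite{AGH} predicted that $F(k)=1$. Theorem~\ref{th:main} and Chappell's bound show that
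\[
\frac14\leq\limsup_{k\to\infty}\frac{\log F(k)}{\log\log k}\leq1,
\]
and it would be interesting to find the exact value. By shrinking the lists, we also see that the predicted number of uncoloured vertices is wrong by an unbounded factor for lists of size $k-o((\log k)^{1/4})$, for the same values of $k$.

For every $q_0$, almost all even integers have an even divisor $q\geq q_0$ that is small enough for Theorem~\ref{th:q} to apply. So $F(k)$ tends to infinity along a set containing almost all odd integers. Our construction needs such a divisor of $k-1$, and we have not proved that $F(k)\to\infty$ along all integers. We also leave open whether the number of uncoloured vertices is $O((k-\ell)n/k)$ for lists of size $\ell$ once $k-\ell\geq\log k$.

\begin{ai}
This work was prompted by the counterexample and the closing remark in~\cite{Noel}. The construction, the proofs and the text were produced by an AI system. No computer calculation is used in the proofs, and they have not been checked by a human.
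\end{ai}

\end{document}
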